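\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}

\title[Twisted period matrices and a Torelli theorem]{Twisted period matrices, quasi-trees of prescribed type, and a Torelli theorem for discrete Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

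\begin{document}

\begin{abstract}
Lam, Lo and Yuen expressed the minors of the period matrix of a discrete Riemann surface as weighted sums over homological quasi-trees. We extend their formula to period matrices twisted by flat $SL_2(\C)$-bundles and prove that, in genus at least two, the extended formula can be inverted. The twisted minors determine the total weight of the quasi-trees, and of all essential spanning subgraphs, in each isotopy class. We deduce a Torelli theorem. If the medial curves of a discrete Riemann surface are minimally crossing, primitive and pairwise non-homotopic, then the determinants of its bundle Laplacians determine it up to electrical transformations and scaling. An example shows that homotopic medial curves cannot be allowed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Torelli's theorem, a closed Riemann surface can be recovered from its period matrix. This article studies what can be recovered from the discrete counterpart of that matrix.

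Throughout, $S$ is a closed oriented surface of genus $g\ge2$. A \emph{discrete Riemann surface} $G$ on $S$ is a cell decomposition $(V,E,F)$ with edge weights $\cc\colon E\to\mathbb R_{>0}$ \cite{Mer}. Its period matrix $L$ sends the cohomology class of a discrete harmonic $1$-form $\omega$ to the class of the conjugate form $\cc\,\omega$. Let $\Omega$ be the intersection matrix, put $\cc^T=\prod_{e\in T}\cc_e$ for $T\subset E$, and let $\tau$ be the sum of $\cc^T$ over all spanning trees. Lam, Lo and Yuen \cite[Theorem~1.2]{LLY} proved that for $|I|=|J|=k$,
\begin{equation}\label{eq:LLY}
\tau\cdot\det(\Omega L)_{I,J}=\sum_{k\text{-quasi-tree }T}\det\TT_I\cdot\det\TT_J\cdot\cc^T .
\end{equation}
A \emph{$k$-quasi-tree} is a connected spanning subgraph whose first homology has rank $k$ and injects into $H_1(S;\mathbb Z)$. The matrix $\TT_I$ records the coordinates, indexed by $I$, of a basis of $H_1(T;\mathbb Z)$. The formula also follows from work of Kassel and L\'evy \cite{KL}. Pylyavskyy, Shirokovskikh and Skopenkov \cite{PSS} have extended it to networks on arbitrary cell complexes.

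Formula \eqref{eq:LLY} cannot be read from right to left. There are finitely many minors but infinitely many ways for a quasi-tree to lie on $S$. For networks in a disk much more is known. The response matrix determines the relative weight of the groves of every connection type \cite{KW11}, and it determines the network up to electrical transformations \cite{CGV,CIM}. Kenyon \cite{Ken12} asked for a corresponding theory on other surfaces. We prove analogues of both statements for closed surfaces of genus at least two.

\begin{definition}
The \emph{type} of a spanning subgraph $T\subset E$ is the isotopy class of its regular neighborhood $\Sigma_T\subset S$. A type is \emph{essential} if none of its boundary curves is contractible. For a type $\Sigma$, we write $Z_\Sigma$ for the sum of $\cc^T$ over all $T$ of type $\Sigma$.
\end{definition}

To distinguish types, we twist the period matrix. Let $W$ be the flat bundle of an irreducible representation $\rho\colon\pi_1(S)\to SL_2(\C)$, and let $\epsilon$ be its parallel area form. The space $H^1(S;W)$ has dimension $4g-4$, and its intersection pairing $\Omega$ is symmetric and non-degenerate. On $W$-valued discrete $1$-forms we have the skew-symmetric form
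\[
q(\omega,\eta)=\sum_{e\in E}\cc_e\,\epsilon(\omega_e,\eta_e).
\]
Let $P(\rho)$ be the Pfaffian of the form $q(dh,dh')$ on sections over the vertices. Its square is the determinant of the bundle Laplacian $\Delta_\rho$. If $P(\rho)\neq0$, each class $a\in H^1(S;W)$ has a unique representative $\omega_a$ that is $q$-orthogonal to the exact forms, that is, harmonic. The \emph{twisted period matrix} is
\[
Q_\rho(a,b)=q(\omega_a,\omega_b).
\]
It plays the role of $\Omega L$.

Let $\Sigma$ be a type with $\chi(\Sigma)=-k\le 0$, and let $K$ be a spine of $\Sigma$. For a $2k$-tuple $a=(a_1,\dots,a_{2k})$ of classes in $H^1(S;W)$, set
\begin{equation}\label{eq:torsion}
\TT_\Sigma(\rho;a)=\det\begin{pmatrix}d_K&M_K\end{pmatrix}.
\end{equation}
Here $d_K$ is the twisted incidence matrix of $K$, and the columns of $M_K$ represent $a_1,\dots,a_{2k}$ on $K$. This is a Reidemeister torsion, and it does not depend on the spine (Lemma~\ref{lem:torsion}).

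\begin{theorem}\label{thm:minors}
Let $\rho$ be irreducible with $P(\rho)\ne0$. For all $k\ge0$ and $a_1,\dots,a_{2k}\in H^1(S;W)$,
\begin{equation}\label{eq:minors}
P(\rho)\cdot\Pf\big(Q_\rho(a_i,a_j)\big)=\sum_{\substack{\Sigma\text{ essential}\\ \chi(\Sigma)=-k}}\TT_\Sigma(\rho;a)\,Z_\Sigma .
\end{equation}
\end{theorem}

The proof is a Pfaffian version of the Cauchy--Binet argument of \cite{KL,LLY}. For the trivial bundle it gives \eqref{eq:LLY} (Remark~\ref{rem:trivial}). The case $k=0$ is Kenyon's formula for cycle-rooted spanning forests \cite{Ken11}. Our first main result is that \eqref{eq:minors}, unlike \eqref{eq:LLY}, loses no information. Primes refer to a second discrete Riemann surface $G'$ on $S$.

\begin{theorem}\label{thm:inverse}
For each $k$, the functions $\TT_\Sigma$, with $\Sigma$ essential and $\chi(\Sigma)=-k$, are linearly independent over $\C$. This remains true when $\rho$ is restricted to any Zariski dense set of irreducible representations.

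Consequently the minors \eqref{eq:minors} determine $Z_\Sigma$ for every essential type. For a constant $\kappa\neq0$, we have $P'=\kappa P$ and $Q'=Q$ if and only if $Z'_\Sigma=\kappa Z_\Sigma$ for all essential $\Sigma$.
\end{theorem}

\begin{corollary}\label{cor:quasi}
For every $0\le k\le 2g$, the functions $P$ and $Q$ determine the total weight of the $k$-quasi-trees of each type. In particular, they determine the total weight of the quasi-trees with any prescribed image in $H_1(S;\mathbb Z)$, and they determine $L$.
\end{corollary}

For $k=0$, Theorem~\ref{thm:inverse} amounts to the linear independence of the trace functions of multicurves, which Kenyon used in \cite{Ken11}. Twisted response matrices of surfaces with boundary were introduced by Kenyon and Wilson \cite{KW15}, who computed the weights of certain grove types. Pfaffians of a response matrix combined with a symplectic form also appear in \cite{Kog}.

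We next turn to the weighted graph itself. Its \emph{medial curves} are the closed curves obtained by going straight through each vertex of the medial graph. A \emph{reduction} merges two edges in series, merges two edges that bound a face, deletes a pendant edge, or deletes a loop that bounds a face.

\begin{definition}
A discrete Riemann surface is \emph{taut} if its medial curves are primitive, are pairwise non-homotopic as unoriented curves, and have the least possible number of crossings in their homotopy classes.
\end{definition}

Every filling system of distinct primitive closed geodesics that vanishes in $H_1(S;\mathbb Z/2)$ gives taut examples, with arbitrary weights.

\begin{theorem}\label{thm:torelli}
Let $G$ be taut, and let $G'$ be any discrete Riemann surface on $S$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G'$ can be turned into $G$ by isotopy, star--triangle moves, reductions, and multiplication of all weights by a constant.
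\item[(b)] There is $\kappa>0$ such that $\det\Delta'_\rho=\kappa^{r}\det\Delta_\rho$ for all $r\geq 1$ and all $\rho\colon\pi_1(S)\to GL_r(\C)$.
\item[(c)] After all weights of $G'$ are multiplied by a suitable constant, the lifts of $G$ and $G'$ to each finite cover have equal twisted period matrices and proportional Pfaffians $P$.
\end{enumerate}
\end{theorem}

The question of how the bundle Laplacian determinant encodes the network is raised in \cite{Ken12} and \cite{LLY}. Theorem~\ref{thm:torelli} answers it for taut networks when bundles of all ranks are used. The torus behaves differently. There the determinants of all ranks reduce to the spectral curve, and a divisor is needed in addition \cite{GK,Geo}. The closest result in higher genus that we know of is Schrijver's uniqueness theorem for unweighted graphs \cite{Sch92}, on which we rely.

Section~\ref{sec:example} shows that Theorem~\ref{thm:torelli} fails when two medial curves are homotopic. We do not classify the non-taut networks. We also leave open whether the untwisted period matrices of the finite covers would suffice in (c).

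\subsection*{Organization of the paper}
Section~\ref{sec:background} collects the facts that we quote. Theorem~\ref{thm:minors} is proved in Section~\ref{sec:minors}, and Theorem~\ref{thm:inverse} in Section~\ref{sec:inverse}. Section~\ref{sec:laplacian} extracts twisted period matrices from Laplacian determinants. Section~\ref{sec:disk} treats networks in a disk, in preparation for the proof of Theorem~\ref{thm:torelli} in Section~\ref{sec:torelli}. Section~\ref{sec:example} contains the example.

\section{Background}\label{sec:background}

\subsection{Notation and conventions}
We orient each edge and identify the fibers of a flat bundle along it. With $\phi_e$ the parallel transport along an edge $e$ from $u$ to $v$, we have $dh(e)=h_v-\phi_eh_u$. The bundle Laplacian is $\Delta_\rho=\check d^{\,t}\mathsf C d$, where $\check d$ is the differential of the dual bundle and $\mathsf C$ multiplies by the weights.

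For $SL_2$-bundles we use frames of area one. Our matrices then consist of $2\times2$ blocks. Their determinants do not depend on the frames, on the ordering of the cells, or on the orientation of the edges.

The variety $\XX=\Hom(\pi_1(S),SL_2(\C))$ is irreducible \cite{RBC}. The irreducible $\rho$ with $P(\rho)\ne0$ form a Zariski open subset. It is non-empty, because $\Delta_\rho$ is positive definite when $\rho$ is irreducible and unitary.

\subsection{Curves on closed surfaces}
A \emph{multicurve} is a disjoint union of non-contractible simple closed curves, taken up to isotopy. We write $i(\cdot,\cdot)$ for the geometric intersection number. A system of curves is \emph{minimally crossing} if each curve and each pair of curves has the least number of crossings allowed by the homotopy classes. We use the following results.

\begin{enumerate}
\item[(F1)] Almost every measured lamination has positive and pairwise distinct intersection numbers with the non-empty multicurves \cite{MS}. Weighted simple closed curves are dense among measured laminations. Hence, for any finite set of non-empty multicurves, some simple closed curve has the same property.
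\item[(F2)] If $\Lambda\le\pi_1(S)$ is finitely generated, each compact subset of $\widetilde S/\Lambda$ embeds in a finite cover of $S$ through which $\widetilde S/\Lambda\to S$ factors \cite{Sco}.
\item[(F3)] A system of closed curves in general position can be made minimally crossing by isotopy and Reidemeister moves that never increase the number of crossings \cite{dGS}.
\item[(F4)] Two systems of primitive closed curves that have the same intersection number with every closed curve agree up to homotopy, orientation and order \cite{Sch89}.
\item[(F5)] Two homotopic minimally crossing systems of primitive, pairwise non-homotopic curves are related by isotopy and third Reidemeister moves \cite{Sch92}.
\end{enumerate}

The next lemma is a form of the well-known relation between traces and intersection numbers; compare \cite{MS}. Let $\rho_1\in\XX$ be a Fuchsian representation, and let $\mu$ be a multicurve with pairwise non-isotopic components. Cut the flat bundle along $\mu$. Reglue it by the automorphism that multiplies the two eigenlines of the holonomy by $z$ and $z^{-1}$. This defines $\rho_z\in\XX$ for $z\in\C^*$. The \emph{degree} of a Laurent polynomial in $z$ is its highest exponent.

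\begin{lemma}\label{lem:twist}
For every closed curve $\gamma$, the Laurent polynomial $\tr\rho_z(\gamma)$ has degree exactly $i(\gamma,\mu)$.
\end{lemma}

\begin{proof}
Let $n=i(\gamma,\mu)$. If $n=0$, the trace is a constant of absolute value at least $2$. Otherwise, in one period the axis of $\gamma$ crosses lifts $\ell_1,\dots,\ell_n$ of $\mu$, and
\[
\tr\rho_z(\gamma)=\tr\Big(\prod_{j=1}^n\big(z\Pi_j+z^{-1}(1-\Pi_j)\big)\cdot\rho_1(\gamma)\Big).
\]
Here $\Pi_j$ is a projection of rank one whose image and kernel are the two endpoints of $\ell_j$ in $\mathbb P^1$. Put $\ell_{n+1}=\gamma\ell_1$. Distinct lifts have no common endpoint, so the image of $\Pi_{j+1}$ differs from the kernel of $\Pi_j$ for $1\le j\le n$. Hence the leading coefficient $\tr(\Pi_1\cdots\Pi_n\rho_1(\gamma))$ is non-zero.
\end{proof}

\subsection{Medial graphs and electrical transformations}\label{sec:medial}
Let $\Gamma$ be the medial graph of $G$. Its crossings correspond to $E$, and its complementary regions, called \emph{cells}, correspond to $V\sqcup F$. The subsets $T\subset E$ correspond to the ways of smoothing all crossings, and the curves of the smoothing form $\partial\Sigma_T$.

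A star--triangle move replaces a vertex of degree three, with weights $\cc_1,\cc_2,\cc_3$, by a triangular face with weights $\cc_{ij}=\cc_i\cc_j/(\cc_1+\cc_2+\cc_3)$, or does the reverse. On $\Gamma$ it is a third Reidemeister move. A reduction is available whenever $\Gamma$ has a cell with one or two corners. Merged edges get the weight $\cc_1\cc_2/(\cc_1+\cc_2)$ in series and $\cc_1+\cc_2$ in parallel.

Each of these operations leaves $\Delta_\rho$ unchanged or corresponds to a Schur complement with respect to a scalar block. So it multiplies $\det\Delta_\rho$ by $\kappa^r$, where $r$ is the rank and $\kappa>0$ is a constant.

Each operation also multiplies all the essential $Z_\Sigma$ by a common factor, since only local smoothings without a closed loop contribute. For example, the partitions $1|2|3$, $12|3$ and $123$ of the outer vertices have weights $\cc_1+\cc_2+\cc_3$, $\cc_1\cc_2$ and $\cc_1\cc_2\cc_3$ in the star. In the triangle they have the same weights divided by $\cc_1+\cc_2+\cc_3$. The same statements hold on finite covers, where each operation lifts to several copies of itself.

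\section{Twisted period matrices as weighted sums over subgraphs}\label{sec:minors}

We first check that the coefficients in Theorem~\ref{thm:minors} are topological invariants.

\begin{lemma}\label{lem:torsion}
Let $\rho$ be irreducible. The determinant \eqref{eq:torsion} depends only on $\rho$, $a$ and the type $\Sigma$. It vanishes if $\Sigma$ is not essential.
\end{lemma}

\begin{proof}
Changing the representatives of the $a_i$ is a column operation. Let $e=uv$ be an edge of $K$ that is not a loop. Choose representatives vanishing on $e$ and frames with $\phi_e=1$, and add the block column of $v$ to that of $u$. The block row of $e$ then has a single non-zero block, the identity. Expanding along it leaves the matrix of $K/e$. Any two spines are related by isotopy, such contractions and their inverses. This proves the first claim.

If $\Sigma$ is not essential, an innermost contractible boundary curve bounds a disk that is a component of $\Sigma$ or of its complement. In the first case $d_K$ has a kernel. In the second case $H^2(S,\Sigma;W)\ne0$, while $H^2(S;W)=0$. So $H^1(S;W)\to H^1(K;W)$ is not onto, and the columns of the matrix cannot span $C^1(K;W)$.
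\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
Regard $q=\sum_e\cc_e\epsilon_e$ as a $2$-form on $C^1(G;W)$. The $\epsilon_e$ commute and have square zero, so
\[
\frac{q^m}{m!}=\sum_{|T|=m}\cc^T\bigwedge_{e\in T}\epsilon_e .
\]
Take $m=|V|+k$, and evaluate both sides on the $2|V|$ columns of $d$ followed by $\omega_{a_1},\dots,\omega_{a_{2k}}$. The left side gives the Pfaffian of the Gram matrix of these vectors. This matrix is block diagonal by harmonicity, so its Pfaffian is $P(\rho)\Pf(Q_\rho(a_i,a_j))$. The term of $T$ on the right side is $\cc^T\det\begin{pmatrix}d_T&M_T\end{pmatrix}$. Now apply Lemma~\ref{lem:torsion} and group the terms by type.
\end{proof}

\begin{remark}\label{rem:trivial}\rm
For the trivial bundle, $d$ has a kernel, and we omit the two columns of one vertex. The same computation then has $\tau$ in place of $P$ and $\Omega L\otimes\epsilon$ in place of $Q$. Let $m_1,\dots,m_{2g}$ be the basis of $H^1(S)$ and $w_1,w_2$ that of $\C^2$. Take $a_{2s-1}=m_{i_s}\otimes w_1$ and $a_{2s}=m_{j_s}\otimes w_2$, where $I=\{i_s\}$ and $J=\{j_s\}$. The Pfaffian becomes $\det(\Omega L)_{I,J}$. The term of $T$ splits into two determinants, one for $I$ and one for $J$, and we obtain \eqref{eq:LLY}.
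\end{remark}

\section{Recovering the weight of each type}\label{sec:inverse}

To separate the functions $\TT_\Sigma$, we evaluate them on the classes dual to the cycles of a second subsurface.

Let $K$ and $K'$ be transverse graphs in $S$ with $\chi(K)=\chi(K')=-k$. Let $\partial\colon C_1(K';W)\to C_0(K';W)$ be the boundary map. Define $\iota\colon C_1(K';W)\to C^1(K;W)$ as follows: a vector on an edge $e'$ is sent to the cochain whose value on $e$ is the signed sum of its parallel transports to the points of $e\cap e'$. Put
\[
\DD(K,K';\rho)=\det\begin{pmatrix}d_K&\iota\\0&\partial\end{pmatrix}.
\]
The matrix is square, and $\DD$ is a regular function on $\XX$.

\begin{lemma}\label{lem:pair}
Fix $K'$ and an irreducible $\rho$. There are $\nu\in\C$ and $a=(a_1,\dots,a_{2k})$ such that $\DD(K,K';\rho)=\nu\,\TT_\Sigma(\rho;a)$ whenever $K$ is a spine of $\Sigma$.
\end{lemma}

\begin{proof}
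If $\partial$ is not onto, take $\nu=0$. Otherwise choose a basis $\sigma_1,\dots,\sigma_{2k}$ of $\ker\partial$ and extend it to a basis of $C_1(K';W)$. Let $a_j$ be the Poincar\'e dual of $\sigma_j$, so that $\iota\sigma_j$ represents $a_j$ on $K$. In the new basis the matrix is block triangular. One diagonal block is $\begin{pmatrix}d_K&M_K\end{pmatrix}$, and the other does not involve $K$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $K'$ be a spine of an essential subsurface $\Sigma$.
\begin{enumerate}
\item[(i)] If $K$ is a spine of $\Sigma$, then $\DD(K,K';\rho)=\prod_{\gamma\subset\partial\Sigma}(2-\tr\rho(\gamma))$.
\item[(ii)] If $K$ is a spine of the complement of $\Sigma$ and $\chi(K)=\chi(K')$, then $\DD(K,K';\rho)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pair} and the density of irreducible representations, we are free to choose the spine $K$.

(i) The arcs dual to the edges of $K'$ cut $\Sigma$ into disks, one for each vertex of $K'$. Together with $\partial\Sigma$, these arcs form a graph $K^+$. Remove from each disk one edge lying on $\partial\Sigma$, and let $K$ be the remaining spine.

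The map $\iota$ identifies $C_1(K';W)$ with the cochains on $K^+$ supported on the arcs. Our matrix sends $(h,w)$ to the values of $dh+\iota w$ on $K$, together with $\partial w$. Up to sign, the value of $\partial w$ at a vertex is the sum of $dh+\iota w$ around the corresponding disk. Block row operations replace this sum by the value of $dh+\iota w$ on the removed edge.

Thus $\DD$ is the determinant of $(h,w)\mapsto dh+\iota w\in C^1(K^+;W)$. This map is block triangular with determinant $\det d_{\partial\Sigma}$. Each boundary circle $\gamma$ contributes $\det(1-\rho(\gamma))=2-\tr\rho(\gamma)$.

(ii) Here $k=g-1>0$. Choose $K$ disjoint from $K'$. Then $\iota=0$, and the rows indexed by the edges of $K$ are dependent because $d_K$ has more rows than columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Suppose that a finite sum $\sum b_\Sigma\TT_\Sigma$, with all $b_\Sigma\ne0$, vanishes for all $a$ and for a Zariski dense set of $\rho$. By (F1), choose a simple closed curve $\mu$ whose intersection numbers with the multicurves $\partial\Sigma$ are positive, and are distinct for distinct multicurves. Write $n_\Sigma=i(\mu,\partial\Sigma)$.

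In minimal position, $\mu\cap\Sigma$ consists of $n_\Sigma/2$ arcs. Cut $\Sigma$ along these arcs, choose a spine of each piece, and add one edge across each arc. This gives a spine $K_\Sigma$ meeting $\mu$ in exactly $n_\Sigma/2$ points.

Let $\Sigma_0$ maximize $n_\Sigma$, write $n_0=n_{\Sigma_0}$, and let $K'$ be a slightly displaced copy of $K_{\Sigma_0}$. Subdivide the graphs so that each crossing with $\mu$ lies on its own short edge, away from the crossings between $K'$ and the $K_\Sigma$. By Lemma~\ref{lem:pair}, the regular function $\sum b_\Sigma\DD(K_\Sigma,K';\rho)$ vanishes on a dense set, hence on all of $\XX$. In particular, for the family of Lemma~\ref{lem:twist},
\begin{equation}\label{eq:relation}
\sum_\Sigma b_\Sigma\,\DD(K_\Sigma,K';\rho_z)=0 .
\end{equation}

In the matrix of $\DD(K_\Sigma,K';\rho_z)$, the variable $z$ occurs in one block for each crossing with $\mu$. Such a block equals $\operatorname{diag}(z,z^{-1})$ up to constant factors on the left and right. So the matrix has the form $zA_1+A_0+z^{-1}A_{-1}$, where $A_1$ has rank at most $(n_\Sigma+n_0)/2$. Therefore
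\[
\deg\DD(K_\Sigma,K';\rho_z)\le (n_\Sigma+n_0)/2 .
\]
This is less than $n_0$ unless $\partial\Sigma$ is isotopic to $\partial\Sigma_0$, that is, unless $\Sigma$ is $\Sigma_0$ or its complement. The complement contributes zero by Lemma~\ref{lem:diag}(ii).

The term of $\Sigma_0$ has degree exactly $n_0$, by Lemmas~\ref{lem:diag}(i) and~\ref{lem:twist}. Indeed, a boundary curve disjoint from $\mu$ contributes a non-zero constant, since its trace has absolute value greater than $2$. This contradicts \eqref{eq:relation} and proves the linear independence.

By Theorem~\ref{thm:minors}, the minors now determine the $Z_\Sigma$, and $P'=\kappa P$, $Q'=Q$ imply $Z'_\Sigma=\kappa Z_\Sigma$. The converse follows from the cases $k=0$ and $k=1$ of \eqref{eq:minors}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Let $1\le k\le2g-1$. For a $k$-quasi-tree $T$, both $\Sigma_T$ and its complement are connected, and neither is a disk \cite[Proposition~5.1]{LLY}. So $T$ has essential type, and Theorem~\ref{thm:inverse} applies.

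The type decides whether $T$ is a quasi-tree, and it determines $\det\TT_I\det\TT_J$. By \eqref{eq:LLY} we therefore know the matrix $\tau\Omega L$ and the positive numbers $\tau\det(\Omega L)_{I,I}$ with $|I|=2$. These give $\tau$ and $L$. For $k=0$ and $k=2g$ there is a single type, whose weight is $\tau$ and $\tau\det(\Omega L)$, respectively \cite[Corollary~1.5]{LLY}.
\end{proof}

\section{Laplacians on flat bundles of higher rank}\label{sec:laplacian}

In \cite[Theorem~1.6]{LLY}, the matrix $\Omega L$ is obtained from the Hessian of the Laplacian determinant at the trivial line bundle. We prove a twisted analogue.

\begin{proposition}\label{prop:hess}
Let $\rho\in\XX$ be irreducible, and let $a,b\in H^1(S;W)$ satisfy $\Omega(b,a)=0$. There is a holomorphic family $\varrho_t\colon\pi_1(S)\to GL_3(\C)$ with $\varrho_0=1\oplus\rho$ such that, for every $G$ with $P(\rho)\neq0$,
\[
\det\Delta_{\varrho_t}=-t^2\,\tau\,P(\rho)^2\,Q_\rho(b,a)+O(t^3).
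\]
\end{proposition}

\begin{proof}
Identify $W$ with its dual by $w\mapsto\epsilon(w,\cdot)$. Let $u\in H^1(S;\End(\C\oplus W))$ be the off-diagonal class with entry $a$ in $\Hom(\C,W)$ and entry $b$ in $\Hom(W,\C)$. The traces of the two diagonal blocks identify $H^2(S;\End(\C\oplus W))$ with $\C^2$. Both coordinates of $[u,u]$ are multiples of $\Omega(b,a)$, so $[u,u]=0$.

At a semisimple representation of a surface group, the representation variety is analytically isomorphic to the quadratic cone $[u,u]=0$ \cite{GM,Sim}. Hence $u$ is tangent to a family $\varrho_t$. In a suitable gauge its parallel transports are $(1+tu_e+O(t^2))\phi_e$, where $(u_e)$ is an off-diagonal cocycle. We denote the entries of this cocycle again by $a$ and $b$.

Let $\mathbf 1$ be the constant section $(1,0)$ of the bundle or of its dual. Then $d\mathbf 1=-ta+O(t^2)$ and $\check d\mathbf 1=tb+O(t^2)$. In the bases of sections, replace the vector $(1,0)$ at one vertex by $\mathbf 1$, and take a factor $t$ out of the corresponding row and column. We get
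\[
\det\Delta_{\varrho_t}=-t^2\det\begin{pmatrix}\Delta^\circ&0&0\\0&\Delta_\rho&\check d^{\,t}\mathsf Ca\\0&b^t\mathsf Cd&b^t\mathsf Ca\end{pmatrix}+O(t^3).
\]
Here $\Delta^\circ$ is the reduced graph Laplacian, whose determinant is $\tau$. The Schur complement of $\Delta_\rho$ in the lower block is $q(b,\omega_a)=Q_\rho(b,a)$.
\end{proof}

\begin{corollary}\label{cor:bc}
In Theorem~\ref{thm:torelli}, condition {\rm(b)} implies condition {\rm(c)}.
\end{corollary}

\begin{proof}
A flat bundle on a cover of degree $n$ pushes forward to a flat bundle on $S$ of $n$ times the rank, with the same Laplacian. So (b) holds on the cover with $\kappa^n$ in place of $\kappa$. We now work on the cover.

Rank two and the irreducibility of $\XX$ give $P'=\pm\kappa^nP$. By Proposition~\ref{prop:hess}, the skew-symmetric form $\tau'Q'_\rho-\kappa^n\tau Q_\rho$ vanishes on every pair on which $\Omega$ vanishes. It is therefore a multiple of the non-degenerate symmetric form $\Omega$, and so it is zero. Thus $Q'=\eta Q$ with $\eta=\kappa^n\tau/\tau'>0$.

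The constant $\eta$ does not depend on the cover. To see this, take a representation $\rho$ of $\pi_1(S)$ with dense image in $SU(2)$. It remains irreducible on each finite cover. Harmonic forms lift to harmonic forms, so pulling back multiplies both $Q_\rho$ and $Q'_\rho$ by $n$. Moreover $Q_\rho\neq0$, because $q(\omega,j\omega)$ is the Dirichlet energy of $\omega$ for the quaternionic structure $j$.

Dividing the weights of $G'$ by $\eta$ gives (c).
\end{proof}

\section{Networks in a disk}\label{sec:disk}

An \emph{arrangement} is a finite set of simple arcs across a disk, called \emph{strands}. They are in general position, and any two cross at most once. The cells are colored alternately as vertices and faces, and each crossing carries a positive weight. If two arrangements pair the boundary points in the same way, their underlying curve systems are related by isotopy and star--triangle moves \cite{CGV,CIM}.

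Let $\mathcal M$ be the real vector space spanned by symbols $[f]$, one for each cell, with one relation
\[
[f_{\rm left}]-[f_{\rm right}]=\cc_e\big([v]-[u]\big)
\]
for each crossing $e=uv$. These are the discrete Cauchy--Riemann equations. The functional $\mathbf 1$ taking the value $1$ on every cell is well defined on $\mathcal M$.

For a set $Y$ of cells, let $\spn Y\subset\mathcal M$ be its span, and let $N(Y)$ be the set of strands that separate two cells of $Y$. A \emph{half-disk} is the set of cells on one side of a strand. The \emph{hull} of $Y$ is the intersection of the half-disks containing $Y$, and a non-empty set equal to its hull is \emph{convex}. A crossing is \emph{inside} $Y$ if its four cells belong to $Y$. The use of convexity in the next lemma follows Johnson \cite{Joh}.

\begin{lemma}\label{lem:convex}
Let $C$ and $C'$ be convex.
\begin{enumerate}
\item[(i)] A connected set $Y$ of cells has the same span as its hull, and $\dim\spn Y=|N(Y)|+1$.
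\item[(ii)] All linear relations among the cells of $C$ follow from the crossings inside $C$.
\item[(iii)] If $C\cap C'\ne\emptyset$, then $\dim(\spn C\cap\spn{C'})=|N(C)\cap N(C')|+1$.
\item[(iv)] $\spn C$ is the intersection of the spans of the half-disks containing $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a path of adjacent cells \emph{minimal} if it crosses no strand twice. Any two cells are joined by a minimal path. The strands between two minimal paths with the same ends form a wiring diagram. So one path can be carried to the other across one crossing at a time. Each step exchanges a cell for the opposite cell at a crossing, which does not change the span of the path.

Let $Y'$ be the connected component of $\{f:[f]\in\spn Y\}$ that contains $Y$. If one minimal path between two cells lies in $Y'$, then all of them do. Suppose $f_0,\dots,f_m$ is a minimal path in $Y'$ and $f\in Y'$ is adjacent to $f_m$. Then either $f_0,\dots,f_m,f$ is minimal, or $f$ lies on a minimal path from $f_0$ to $f_m$. By induction, $Y'$ contains all minimal paths between its cells.

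Now let a strand separate $f\in Y'$ from an adjacent cell $f'\notin Y'$. All of $Y'$ lies on the side of $f$, since otherwise $f'$ would lie on a minimal path from $f$ to a cell of $Y'$. Hence $Y'$ is convex, and it contains the hull of $Y$.

Let $n$ be the number of strands. Every convex set belongs to a chain $C_0\subset\dots\subset C_n$ in which $C_0$ is a single cell and $C_j$ is the hull of $C_{j-1}$ and one adjacent cell. Each step adds one strand $\gamma_j$ to $N$. By the above, it raises the dimension of the span by at most one. On the other hand, Euler's formula shows that there are $n+1$ more cells than crossings, so $\dim\mathcal M\ge n+1$. Therefore $\dim\spn{C_j}=j+1$, which proves (i).

The upper bound for $\dim\spn C$ used only crossings inside $C$. So the space presented by those crossings has dimension at most $|N(C)|+1$. It maps onto $\spn C$, which proves (ii).

For (iii), apply (i) to $C$, $C'$ and $C\cup C'$, and note that $N(C\cup C')=N(C)\cup N(C')$.

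For (iv), let $H_j$ be the side of $\gamma_j$ containing $C_{j-1}$. By (iii), $\spn{C_j}\cap\spn{H_j}$ has dimension at most $j$, so it equals $\spn{C_{j-1}}$. Now descend along a chain through $C$.
\end{proof}

\begin{lemma}\label{lem:position}
A star--triangle move induces an isomorphism of the spaces $\mathcal M$ that preserves $\mathbf 1$ and the span of each side of each strand. Suppose that two arrangements are related by such moves, and that the crossing of two strands $\alpha,\beta$ lies on the same side of every other strand in both. Then this crossing has the same weight in both.
\end{lemma}

\begin{proof}
Eliminate the triangular cell from the three relations at its corners. The weights $\cc_{ij}$ are exactly those for which the resulting relations among the six surrounding cells agree before and after the move. This gives the isomorphism.

A half-disk containing the triangular cell contains all four cells at one of its corners. So it is spanned by its other cells, and the move does not affect these.

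By Lemma~\ref{lem:convex}(iv), $[f]$ is the unique vector with $\mathbf 1=1$ that lies in the span of every half-disk containing $f$. So the four cells at the crossing give the same four vectors in both arrangements. They span a space of dimension three, and their unique relation determines the weight.
\end{proof}

Fix a base point $\xi$ on the boundary, and identify the rest of the boundary with an interval. Model the disk on the triangle $\{0\le x\le y\le1\}$, with this interval as the diagonal. Draw the strand with ends $x<y$ as the hook from $(x,x)$ through $(x,y)$ to $(y,y)$. We call the result, with the weights produced by star--triangle moves, the \emph{standard form} of the arrangement.

Let $\alpha$ have ends $x_1,y_1$ and $\beta$ have ends $x_2,y_2$, where $x_1<x_2<y_1<y_2$. In the standard form they cross at $(x_2,y_1)$. This point lies on the side of any other strand that contains at least two of $\xi,x_2,y_1$.

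The next lemma shows that each original weight depends only on a limited part of the standard form.

\begin{lemma}\label{lem:local}
Let $e$ be a crossing of an arrangement. Let $C_0\subset C_1$ be convex sets in the standard form with the following properties.
\begin{enumerate}
\item[(1)] Each side of a strand that contains $C_0$ contains, in the original arrangement, the four cells at $e$.
\item[(2)] Every crossing of two strands of $N(C_0)$ is inside $C_1$.
\end{enumerate}
Then the weight of $e$ is determined by the weights of the standard form inside $C_1$.
\end{lemma}

\begin{proof}
Let $f$ be a cell at $e$. For each strand $\gamma$, let $H_\gamma$ be the side containing $f$, regarded as a half-disk of the standard form. Then $[f]$ is the unique vector with $\mathbf 1=1$ in $\bigcap_\gamma\spn{H_\gamma}$. By (1) and Lemma~\ref{lem:convex}(iv), the intersection over $\gamma\notin N(C_0)$ equals $\spn{C_0}$. For $\gamma\in N(C_0)$ we claim that
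\[
\spn{C_0}\cap\spn{H_\gamma}=\spn{C_0}\cap\spn{H_\gamma\cap C_1}.
\]
By Lemma~\ref{lem:convex}(iii), it is enough to show that each $\delta\in N(C_0)\cap N(H_\gamma)$ belongs to $N(H_\gamma\cap C_1)$. If $\delta$ crosses $\gamma$, this follows from (2). Otherwise $\delta$ runs entirely within $H_\gamma$, and it separates two adjacent cells of $C_0$, both of which lie in $H_\gamma$.

Hence $[f]$ can be located by a computation within $\spn{C_1}$. By Lemma~\ref{lem:convex}(ii), this space depends only on the weights inside $C_1$. The relation among the four vectors at $e$ gives the weight of $e$.
\end{proof}

\section{The Torelli theorem}\label{sec:torelli}

In Theorem~\ref{thm:torelli}, the implication (a)$\Rightarrow$(b) follows from Section~\ref{sec:medial}, and (b)$\Rightarrow$(c) is Corollary~\ref{cor:bc}. We now assume (c) and prove (a). After rescaling $G'$, Theorem~\ref{thm:inverse} gives:
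\begin{equation}\label{eq:star}
\text{on each finite cover, the essential $Z_\Sigma$ and $Z'_\Sigma$ are proportional.}
\end{equation}
Star--triangle moves and reductions preserve this property.

\subsection{Recovering the medial curves}

The following is a version of the smoothing lemma for intersection numbers.

\begin{lemma}\label{lem:top}
Let $\Gamma$ be the medial graph of a discrete Riemann surface. Let $\mu$ be a multicurve with pairwise non-isotopic components and $i(\Gamma,\mu)>0$. Then some $T$ of essential type satisfies $i(\partial\Sigma_T,\mu)\ge i(\Gamma,\mu)$.
\end{lemma}

\begin{proof}
Apply the identity $\tr A\tr B=\tr AB+\tr AB^{-1}$ at every crossing. This writes the product of the traces of the medial curves as a signed sum, over all $T$, of the products of the traces of the curves of $\partial\Sigma_T$. Comparing degrees by Lemma~\ref{lem:twist} gives a $T$ that satisfies the inequality.

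Suppose that $\partial\Sigma_T$ has a contractible component. Since $\Gamma$ is connected, this component touches another one at some crossing. Changing the smoothing there merges the two, and leaves the homotopy classes of the non-contractible components unchanged. Repeat this until the type is essential.
\end{proof}

By (F3), if the medial curves of $G'$ are not minimally crossing, then star--triangle moves make a reduction available. So we may assume that both medial graphs $\Gamma$ and $\Gamma'$ are minimally crossing.

Let $\delta$ be a non-contractible closed curve, and apply (F3) to $\Gamma'\cup\delta$. The system $\Gamma'$ undergoes only isotopy and star--triangle moves, after which $\delta$ meets it in $i(\Gamma',\delta)$ points. By (F2), there is a finite cover in which $\delta$ has a lift $\mu$ of degree one that is homotopic to a simple curve. Every type occurring in the lift of $G'$ has $i(\partial\Sigma,\mu)\le i(\Gamma',\delta)$.

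The lift of $\Gamma$ has intersection number $i(\Gamma,\delta)$ with $\mu$. So Lemma~\ref{lem:top} and \eqref{eq:star} give $i(\Gamma,\delta)\le i(\Gamma',\delta)$. By symmetry, equality holds.

No curve of $\Gamma'$ is contractible, because $\Gamma'$ is connected and minimally crossing. Replace each $n$-th power in $\Gamma'$ by $n$ copies of its root, and apply (F4). Since $G$ is taut, there were no powers or repetitions, and $\Gamma'$ is homotopic to $\Gamma$.

Choose a metric of negative curvature in which the geodesic representatives of these curves have only double points. To obtain one, start from a hyperbolic metric and displace the geodesics slightly near their multiple points. Then straighten the short connecting arcs by a $C^2$-small conformal change supported away from the crossings. By (F5), we may assume that $\Gamma=\Gamma'$ is this geodesic system. Thus the underlying graph of $G'$ is that of $G$ or its dual. It remains to exclude the dual and to show that the weights agree.

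\subsection{Reading off one weight}

We now call the lifts of the medial curves to $\widetilde S$ \emph{strands}. Two strands cross at most once, and they have no common endpoint on the circle at infinity. Call a point of this circle \emph{good} if it is an endpoint of the axis of a deck transformation and this axis is not a strand. Good points are dense. Fix a good point $\xi$, and order the rest of the circle linearly.

Let $(\alpha,\beta)$ be a pair of crossing strands, with ends $x_1<x_2<y_1<y_2$ labeled as in Section~\ref{sec:disk}. Choose connected neighborhoods $U_\xi,U_x,U_y$ of $\xi,x_2,y_1$ in the compactified plane, with disjoint closures, such that:
\begin{enumerate}
\item[(N)] $\alpha$ meets only $U_y$, $\beta$ meets only $U_x$, and every other strand has two of the three sets entirely on one side.
\end{enumerate}
This is possible because a sequence of strands leaving every compact set has a subsequence converging to a single point at infinity. So only finitely many strands violate (N) for a first choice of neighborhoods, and shrinking the neighborhoods removes them.

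We call the side described in (N) the \emph{majority side} of the strand for $(\alpha,\beta)$. For the same reason, a given point of $\widetilde S$ lies on the majority side of all but finitely many strands.

The next lemma expresses a weight as a ratio of four sums over types. Such ratios were used for standard networks in the disk by Kenyon and Wilson \cite{KW17}.

\begin{lemma}\label{lem:pentagon}
The underlying graphs of $G$ and $G'$ coincide. Moreover, for each crossing pair $(\alpha,\beta)$, there are star--triangle moves in a compact disk $R\subset\widetilde S$ with the following effect. The crossing of $\alpha$ and $\beta$ comes to lie on the majority side of every other strand, and it then has the same weight for $G$ and for $G'$.
\end{lemma}

\begin{proof}
\emph{Step 1: a pentagon.} Put $\zeta_1=\xi$. Choose good points $\zeta_2<x_2<\zeta_3$ in $U_x$ and $\zeta_4<y_1<\zeta_5$ in $U_y$. Side $i$ of the ideal pentagon joins $\zeta_i$ to $\zeta_{i+1}$, with indices modulo $5$. Translates of $\alpha$ along $\beta$ accumulate at $x_2$, and translates of $\beta$ along $\alpha$ accumulate at $y_1$. So we can choose these points so that some strand crosses sides $1$ and $3$, and some strand crosses sides $3$ and $5$.

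The two sides at $\zeta_i$ are asymptotic to an axis that is not a strand. Hence, arbitrarily close to $\zeta_i$, they can be joined by a short segment inside a single cell. We call it \emph{seam $i$}.

Axes are dense among geodesics. Approximate the five sides by axes $\mu_1,\dots,\mu_5$ that are not strands and have pairwise disjoint closures in the compactified plane. Do this so closely that consecutive axes are still joined by seams inside the same cells. Let $R$ be the compact disk bounded by the axes and the seams.

No strand meets a seam. So each strand through $R$ joins two different sides $i$ and $j$, and we call it an \emph{$ij$-strand}. By (N), $\alpha$ is the only $14$-strand, $\beta$ is the only $25$-strand, and there is no $24$-strand. There are $p\ge1$ strands of kind $13$ and $p'\ge1$ of kind $35$.

\emph{Step 2: rearranging the pentagon.} By star--triangle moves in $R$, we put the crossing of any two strands that share a side into a thin collar along a shared side. Explicitly, order the strands at the inner edge of each collar by the side to which they lead. Order strands of the same kind as they appear on one of their two sides. No two strands then cross twice, so this arrangement can be reached by moves.

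Outside the collars, $p+p'+1$ crossings remain. Draw $\beta$ vertically, from side $2$ at the bottom to side $5$ at the top, with side $1$ on the left. Going up, $\beta$ crosses the $p$ horizontal $13$-strands and then $\alpha$, which is also horizontal. To the right of $\beta$, the strand $\alpha$ crosses the $p'$ vertical $35$-strands. The crossing of $\alpha$ and $\beta$ lies on the side of each other strand that contains at least two of the seams $1,2,4$. This is the majority side.

\emph{Step 3: four smoothings.} We list the smoothings of $R$ that have no closed loop and no arc returning to its own side. In each collar all strands must pass straight through, since any other smoothing has fewer through-going arcs and hence a returning arc.

Write $/$ for the smoothing that joins west to north and south to east, and $\bs$ for the other one. The $p$ crossings of $\beta$ with the $13$-strands must all be smoothed alike, or else an arc returns to side $1$ or $3$. The same holds for the $p'$ crossings of $\alpha$ with the $35$-strands. Record a smoothing as a triple: the first group, the crossing of $\alpha$ and $\beta$, and the second group.

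The triples $(/,\bs,*)$, $(*,\bs,/)$ and $(\bs,/,\bs)$ have arcs returning to sides $1$, $5$ and $3$, respectively. The remaining four triples have no returning arc and no loop. Their numbers $n_{13}$ and $n_{35}$ of arcs joining the indicated sides are:
\[
\begin{array}{c|cccc}
\text{smoothing}&(\bs,\bs,\bs)&(/,/,/)&(\bs,/,/)&(/,/,\bs)\\ \hline
(n_{13},n_{35})&(p,p')&(p-1,p'-1)&(p-1,p')&(p,p'-1)
\end{array}
\]
Let $w(n_{13},n_{35})$ be the weight of the corresponding smoothing of $R$. If $c$ is the weight of the crossing of $\alpha$ and $\beta$, all other weights cancel in
\begin{equation}\label{eq:ratio}
\frac{w(p,p')\,w(p-1,p'-1)}{w(p-1,p')\,w(p,p'-1)}=c^{\pm1}.
\end{equation}
The sign of the exponent depends only on the coloring.

\emph{Step 4: a finite cover.} Take sufficiently long translations along $\mu_1,\dots,\mu_5$. By the ping-pong lemma, they generate a Schottky group with a fundamental domain that contains $R$ and meets each $\mu_i$ in a fundamental segment. In the quotient, the $\mu_i$ become five disjoint simple closed geodesics, and $R$ embeds and meets them only along its sides. By (F2), the same holds in a finite cover $\widehat S$.

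Let $\mu$ be the union of these five curves, pushed slightly off any crossing. It meets the lifted medial graph $\widehat\Gamma$ in exactly $m=i(\widehat\Gamma,\mu)>0$ points. Perform the moves of Step 2 in $R\subset\widehat S$, for both $G$ and $G'$. This preserves $m$ and the proportionality in \eqref{eq:star}.

Call a smoothing \emph{maximal} if its type $\Sigma$ is essential and $i(\partial\Sigma,\mu)=m$. Maximal smoothings exist by Lemma~\ref{lem:top}. Every smoothing meets $\mu$ in exactly $m$ points. By the bigon criterion, it is maximal if and only if, after cutting along $\mu$, it has no contractible loop and no arc homotopic into $\mu$.

No curve crosses a seam, so each of these loops and arcs lies entirely inside or entirely outside $R$. Maximality is therefore the conjunction of a condition outside $R$ and the condition of Step 3.

For a maximal smoothing, each lift of a curve to $\widetilde S$ crosses each $\mu_i$ at most once. A lift that crosses both $\mu_1$ and $\mu_3$ cannot cross another $\mu_i$ or a seam, so it passes through $R$. Hence $n_{13}$ is the number of lifted boundary curves whose endpoints are separated by both $\mu_1$ and $\mu_3$. This number depends only on the type, and so does $n_{35}$.

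It follows that the sum of $Z_\Sigma$ over the maximal types with given $(n_{13},n_{35})$ equals $w(n_{13},n_{35})\,Z_{\rm out}$. Here $Z_{\rm out}>0$ is the total weight of the admissible smoothings outside $R$, and it is the same in all four cases.

Consider a maximal type with $(n_{13},n_{35})=(p,p')$. Among the $p$ lifted curves that cross $\mu_1$ and $\mu_3$, take the one closest to $\mu_2$. Whether the subsurface lies on the side of this curve facing $\mu_2$ depends only on the type. Since the smoothing in $R$ is forced, the answer is the same for all such types occurring in $G$. It is the opposite for those occurring in the dual graph. By \eqref{eq:star}, the graph of $G'$ is not the dual.

Finally, \eqref{eq:star} shows that the left side of \eqref{eq:ratio} is the same for $G$ and $G'$.
\end{proof}

\subsection{Recovering all the weights}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
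It remains to show that $\cc_e=\cc'_e$ for each edge $e$. Lift $e$ to the crossing of a pair of strands $(\alpha_0,\beta_0)$.

For a finite set $\PP$ of crossing pairs, let $N(\PP)$ consist of the strands that occur in $\PP$, together with the strands whose majority side is not the same for all pairs in $\PP$. This set is finite. Choose a finite set $\PP_0$ containing $(\alpha_0,\beta_0)$, in which every strand occurs whose majority side for $(\alpha_0,\beta_0)$ does not contain $e$. For $j=1,2$, let $\PP_j$ be the set of all crossing pairs of strands in $N(\PP_{j-1})$.

Let $B\subset\widetilde S$ be a large metric ball containing $e$ and the disks $R$ of all pairs in $\PP_2$. The strands cut out an arrangement in $B$, with one weighting from $G$ and one from $G'$. Choose the base point of $\partial B$ in the direction of $\xi$. If $B$ is large enough, then for each pair in $\PP_2$ the base point lies in $U_\xi$, and the two relevant ends of the strands on $\partial B$ lie in $U_x$ and $U_y$.

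In the standard form, the crossing of such a pair therefore lies on the majority side of every other strand. By Lemmas~\ref{lem:position} and~\ref{lem:pentagon}, the two standard forms have the same weight at every crossing in $\PP_2$.

For $j=0,1$, let $C_j$ be the hull of the cells around the crossings of $\PP_j$ in the standard form. Then $N(C_j)=N(\PP_j)$. Hypothesis (1) of Lemma~\ref{lem:local} holds by the choice of $\PP_0$, and hypothesis (2) holds by the definition of $\PP_1$. Every crossing inside $C_1$ belongs to $\PP_2$. Lemma~\ref{lem:local} now gives $\cc_e=\cc'_e$.
\end{proof}

\section{Example}\label{sec:example}

We show that homotopic medial curves cannot be allowed in Theorem~\ref{thm:torelli}. The transformation below is the simplest case of the electrical $R$-matrix of Lam and Pylyavskyy \cite{LP}.

Take a filling system of distinct primitive closed geodesics that vanishes in $H_1(S;\mathbb Z/2)$ and crosses some other simple closed geodesic $\beta$ exactly twice. Add two parallel copies $\beta_1,\beta_2$ of $\beta$. The result is a minimally crossing medial graph with primitive curves.

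Between $\beta_1$ and $\beta_2$ lies a single vertex $v$. It is joined across $\beta_1$ to a vertex $u$ by two edges of weights $a,b$, and across $\beta_2$ to a vertex $w$ by two edges of weights $c,d$. Let $z$ be the holonomy along $\beta$ of a flat bundle of any rank. With suitable labels and frames, the transports along these four edges, from $u$ to $v$ and from $v$ to $w$, are $1,z,1,z$.

Put $\sigma=a+b+c+d$. Eliminating $v$ from $\Delta_\rho$ produces the factor $\sigma^r$. The remaining Schur complement depends on the four weights only through
\[
\frac{(c+dz)(a+bz)}{\sigma},\qquad\frac{ab}{\sigma},\qquad\frac{cd}{\sigma}.
\]
For both choices
\[
(a,b,c,d)=(1,1,1,2)\qquad\text{and}\qquad(a,b,c,d)=\tfrac7{10}\,(1,2,2,2),
\]
these quantities equal $\frac15(1+z)(1+2z)$, $\frac15$ and $\frac25$. Give all other edges the same weights in the two networks. Then condition (b) holds.

Condition (a) fails. The two networks have the same number of edges, so no reduction can be used. Isotopy, star--triangle moves and scaling keep $\beta_1$ and $\beta_2$ disjoint and in the same order. They also preserve the alternating product of the weights along each medial curve, because $\cc_{13}/\cc_{23}=\cc_1/\cc_2$. Along $\beta_1$ this product is $1$ in the first network and $2^{\pm1}$ in the second.

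\end{document}
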